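\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\End}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{Serre's problem for Kac-Moody groups, and Beauville-Laszlo gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $G$ be the minimal Kac-Moody ind-group of a symmetrizable generalized Cartan matrix over a field $k$ of characteristic zero. We prove the Bass-Quillen property for $G$: if $R$ is a regular $k$-algebra, then every Nisnevich locally trivial $G$-torsor over $R[t_1,\dots,t_n]$ is extended from $R$. In particular such torsors are trivial on affine space.

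We also show that $G/U^+$ is a presheaf quotient, that Beauville-Laszlo gluing holds for $G$ over excellent rings, and that Laurent polynomials and Laurent series give the same affine Grassmannian over excellent regular rings.
\end{abstract}

\section*{Introduction}

Serre asked whether every vector bundle on affine space is trivial. Quillen \cite{Qu} and Suslin \cite{Su} showed that it is. By Lindel \cite{Li} and Popescu \cite{Po}, vector bundles over $R[t]$ are extended from $R$ whenever $R$ is regular and contains a field. The same question for reductive groups was studied by Raghunathan \cite{Ra} and many others. For Nisnevich locally trivial torsors under isotropic groups the answer is again positive, see Asok, Hoyois and Wendt \cite{AHW2} and the survey \cite{Ce}.

\medskip
Kac and Peterson \cite{KP2} gave the minimal Kac-Moody group $G$ the structure of an affine ind-group, so the question makes sense for $G$. Such torsors arise in the work of Bouthier and Vasserot \cite{BV} on the geometric Satake equivalence for Kac-Moody groups. In their introduction they name two missing tools:
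\begin{itemize}
\item The equality $(G/U^+)(R)=G(R)/U^+(R)$ for all rings $R$, where $U^+$ is the positive unipotent subgroup. They obtain it in untwisted affine type from results of \v Cesnavi\v cius.
\item A Beauville-Laszlo theorem for group ind-schemes. For reductive groups, gluing as in \cite{BL} leads to the comparison
\begin{equation}\label{Gr}
G(A[s,s^{-1}])/G(A[s])\;\cong\;G(A(\!(s)\!))/G(A[[s]])
\end{equation}
of the two models of the affine Grassmannian.
\end{itemize}

The classical proofs rest on the rigidity of the trivial bundle on $\mathbb P^1$, which fails already for the loop group $\SL_2(k[z,z^{-1}])$. The extensions of $\mathcal O(1)$ by $\mathcal O(-1)$ with class $1+az$ form a family of bundles for this group, and only the member $a=0$ is trivial. For loop groups one can get around this by localizing in $z$. In indefinite type there is no such variable, and to our knowledge none of these questions has been answered there.

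\medskip
Our main result, Theorem \ref{main}, is the bijection
\begin{equation}\label{BQ}
H^1_{\rm Nis}(R,G)\;\cong\;H^1_{\rm Nis}(R[t_1,\dots,t_n],G)
\end{equation}
for every symmetrizable type and every regular algebra $R$ over a field of characteristic zero. We also prove the first statement above for all rings, gluing for excellent rings, and (\ref{Gr}) for excellent regular $A$. We do not decide (\ref{Gr}) for singular $A$, and we do not treat torsors which are only \'etale locally trivial.

\medskip
Section 1 lists the results which we use. In Section 2 we apply Quillen's patching argument \cite{Qu} to the contraction of $U^+$. This gives the presheaf quotient.

In Section 3 we show that every null-homotopic morphism from a smooth affine variety to $G$ factors through an affine space. The reduction along \'etale neighbourhoods used there is Lindel's, as applied to elementary subgroups by Vorst \cite{Vo} and Stavrova \cite{St}. For us the elementary subgroup is too small, even for $\SL_2$ by Cohn's example \cite{Co}. We replace it by the group of all points which factor through an affine space. This resembles the use of sprays in Gromov's Oka theory \cite{Gr}.

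In Section 4 we deduce that the simplicial set of sections of a torsor satisfies Nisnevich excision. In \cite{AHW1}, \cite{AHW2} excision is derived from homotopy invariance. We argue in the other direction, and obtain (\ref{BQ}) from excision and Morel's theorems on $\A^1$-homotopy sheaves \cite{Mo}. Section 5 treats gluing.

\tableofcontents

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $0$. Algebras are commutative $k$-algebras. Smooth algebras are of finite type, and regular algebras are noetherian. The letters $t,y$ denote single variables, and $\xi,\eta$ denote finite tuples of variables.

\subsection{The Kac-Moody group and its torsors}

{\bf The ind-group:} Fix a symmetrizable generalized Cartan matrix. Let $G$ be the group attached in \cite{KP1} to the derived Kac-Moody algebra. Let $V$ be the sum of the fundamental highest and lowest weight modules, and let $v_0$ be the sum of their highest and lowest weight vectors. The map $g\mapsto gv_0$ identifies $G$ with a closed subset of $V$.

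Thus $G$ is an increasing union of affine varieties $G_m$, each closed in a finite dimensional subspace of $V$. For an algebra $R$ put $G(R):=\bigcup_m G_m(R)$. We use the following standard facts, see \cite{KP1}, \cite{KP2} and \cite[Chapter VII]{Ku}.
\begin{itemize}
\item[(G1)] Multiplication and inversion are morphisms of ind-varieties. The groups $T$, $U^\pm$ and $B=T\ltimes U^+$ are closed. The homomorphisms $\phi_i:\SL_2\to G$ of the simple roots and $x_\beta:\mathbb G_a\to G$ of the real roots are morphisms. The torus $T$ is the direct product of the diagonal tori of the groups $\phi_i(\SL_2)$.
\item[(G2)] Multiplication maps $U^-\times T\times U^+$ isomorphically onto an open subset $\Omega$. Its translates $n_w\Omega$ by representatives $n_w\in G(k)$ of the Weyl group cover $G$.
\item[(G3)] For a field $L\supseteq k$, the group $G(L)$ is the Kac-Moody group over $L$. It is generated by the groups $\phi_i(\SL_2(L))$, and $B(L)\phi_i(\SL_2(L))=\phi_i(\SL_2(L))B(L)$. The group $U^+(L)$ is generated by the groups $x_\beta(L)$, $\beta>0$.
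\item[(G4)] There are morphisms $\A^1\times U^\pm\to U^\pm$, $(y,u)\mapsto y*u$, with
\[0*u=1,\qquad 1*u=u,\qquad y*x_\beta(a)=x_\beta(y^{|\mathrm{ht}\,\beta|}a).\]
\end{itemize}
For $y\neq0$ the map in (G4) is conjugation by an element of the adjoint torus. It multiplies each weight component of $uv_0$ by a nonnegative power of $y$, and therefore extends to $y=0$.

\medskip\noindent
{\bf Finitary functors:} We call a group valued functor on $R$-algebras {\it finitary} if it commutes with finite limits and filtered colimits. Such a functor is an \'etale sheaf. The functors $G$ and $U^\pm$ are finitary, because they are filtered unions of affine schemes of finite type.

\medskip\noindent
{\bf Torsors:} A {\it $G$-torsor} is a right torsor under $G$ on the big Nisnevich site of the base. In particular it is Nisnevich locally trivial. We write $P(C)$ for the set of its sections over an algebra $C$.

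A {\it patching square} $(R\to S,f)$ consists of an \'etale homomorphism and an element $f\in R$ with $R/fR\cong S/fS$. Then $S=R+f^MS$ for all $M$. Torsors over $R$, and their sections, are obtained by gluing over $R_f$ and $S$ along $S_f$.

\subsection{Results from algebraic geometry and homotopy theory}

{\bf Gabber's presentation lemma} \cite[Theorem 3.1.1]{CHK}{\bf:} Let $X$ be a smooth irreducible affine variety of dimension $d$, let $Z\subsetneq X$ be a reduced closed subscheme, and let $x\in Z$. Then there are an open neighbourhood $X'$ of $x$, an open set $Y\subseteq\A^{d-1}$, and an \'etale morphism $\pi:X'\to Y\times\A^1$ with the following properties. It maps $Z\cap X'$ isomorphically onto a closed subscheme $Z'$ which is finite over $Y$, and $\pi^{-1}(Z')=Z\cap X'$.

\medskip\noindent
{\bf Popescu's theorems} \cite{Po}{\bf:} A regular algebra is a filtered colimit of smooth algebras.

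Let $R$ be excellent and $f\in R$. Let $R^h$ and $\hat R$ be the henselization and the completion of $R$ along $f$. Then a solution in $\hat R$ of a finite system of polynomial equations over $R$ is congruent, modulo any given power of $f$, to a solution in $R^h$.

\medskip\noindent
{\bf Descent} \cite[Proposition 2.3.2 and Section 3]{AHW1}{\bf:} Consider a simplicial presheaf on the smooth affine schemes over a noetherian base, with contractible value on the empty scheme. If it takes patching squares to homotopy cartesian squares, then it satisfies Nisnevich descent. Presheaves with descent on smooth affine schemes and on all smooth schemes have equivalent homotopy theories.

\medskip\noindent
{\bf Morel's theorem:} Let $\cG$ be a presheaf of simplicial groups on smooth $k$-schemes. Suppose that $\cG$ satisfies Nisnevich descent, is $\A^1$-invariant, and has trivial sheaf $\pi_0$. Then its Nisnevich local classifying space $\mathrm B\cG$ is $\A^1$-invariant.

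Indeed, the abelian sheaves $\pi_j\cG$, $j\geq1$, are strictly $\A^1$-invariant by \cite[Theorems 5.46 and 6.1]{Mo}, and then \cite[Corollary 6.3]{Mo} applies to $\mathrm B\cG$. See also \cite[Theorem 6.46]{Mo}, and \cite{Ba} for a detailed account of strict invariance.

\section{The quotient $G/U^+$}

The two arguments in the first subsection are Quillen's. We prove them for finitary functors, because they will be applied to several different groups. They hold over any commutative ring $R$.

\subsection{Torsors under contractible groups}

\begin{Lemma}\label{dil}
Let $H$ be a finitary functor on $R$-algebras and $f\in R$. Let $\Psi\in H(R_f[\eta])$ with $\Psi(0)=1$. For all large $M$, the element $\Psi(f^M\eta)$ is the image of some $\Theta\in H(R[\eta])$ with $\Theta(0)=1$.
\end{Lemma}
\Proof The pair $(1,\Psi)$ is a point of $H$ over $R\times_{R_f}R_f[\eta]$. This ring is the colimit of the sequence $R[\eta]\to R[\eta]\to\cdots$ with transition maps $\eta\mapsto f\eta$. The $M$-th term maps to the colimit by $\eta\mapsto f^{-M}\eta$. Hence for large $M$ the point comes from an element $\Theta$ over the $M$-th term. \End

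We call $H$ {\it contractible} if for every $R$-algebra $C$ and every $u\in H(C)$ there is an element $u(y)\in H(C[y])$ with $u(0)=1$ and $u(1)=u$.

\begin{Prop}\label{contr}
Let $H$ be finitary and contractible. Every Zariski locally trivial $H$-torsor $Q$ over $R$ is trivial.
\end{Prop}
\Proof Put $J:=\{f\in R\mid Q(R_f)\neq\emptyset\}$. This set is stable under multiplication by $R$, and it lies in no maximal ideal. So it is enough to show that $f,g\in J$ implies $f+g\in J$. After inverting $f+g$ we may assume that $f$ and $g$ generate the unit ideal, and we have to find a section over $R$.

Choose $p\in Q(R_f)$ and $q\in Q(R_g)$. Write $p=qu$ with $u\in H(R_{fg})$, and choose a path $u(y)$ from $1$ to $u$. Apply Lemma \ref{dil} over $R_g$ to $f$ and $u(1)u(1-y)^{-1}$, and over $R_f$ to $g$ and $u(y)$. Take $M$ large enough for both, and write $1=af^M+bg^M$. Then
\[u=\bigl(u(1)\,u(1-af^M)^{-1}\bigr)\cdot u(bg^M).\]
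The first factor comes from some $u_1\in H(R_g)$, the second from some $u_2\in H(R_f)$. The sections $pu_2^{-1}$ and $qu_1$ agree over $R_{fg}$, so they glue. \End

\subsection{The presheaf quotient}

Let $G/U^+$ be the quotient sheaf for the \'etale or the fppf topology.

\begin{Theorem}\label{quot}
For every algebra $R$ we have $(G/U^+)(R)=G(R)/U^+(R)$.
\end{Theorem}
\Proof By (G2), the open sets $n_w\Omega\cong(U^-\times T)\times U^+$ trivialize the projection $G\to G/U^+$. Its fibre over an $R$-point is therefore a Zariski locally trivial $U^+$-torsor. By (G4) the functor $U^+$ is contractible, so Proposition \ref{contr} gives a section. \End

\noindent{\bf Remark:} The theorem also holds for the group over $\mathbb Z$ of \cite{BV} and all rings $R$. It is shown there that $G$ is a union of finitely presented affine schemes, that $G\to G/B$ is Zariski locally trivial, and that $U^+$ is a union of closed subschemes $U_m$ of its pro-unipotent completion $\hat U$. Only the contraction remains to be checked.

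Conjugation by a regular dominant cocharacter extends to a contraction $\A^1\times\hat U\to\hat U$. It maps $\mathbb G_m\times U_m$ into some $U_{m'}$. By schematic density it also maps $\A^1\times U_m$ into $U_{m'}$.

\section{Points of $G$ which factor through an affine space}

A point of a singular variety $G_m$ need not admit any perturbations, but a point of an affine space can be perturbed freely. For this reason we introduce the following subgroup. Our aim is Theorem \ref{fact}, which describes it for smooth algebras.

\subsection{The groups $F(R)$}

\begin{Def}
For an algebra $R$, let $F(R)\subseteq G(R)$ consist of all elements $\Phi(c)$, where $N\geq0$, $\Phi\in G(k[\xi_1,\dots,\xi_N])$, $\Phi(0)=1$, and $c\in R^N$.
\end{Def}
{\bf Remarks:} 1) Multiplying elements $\Phi$ in disjoint sets of variables, we see that $F(R)$ is a subgroup. It is functorial in $R$, and $F(R'\times R'')=F(R')\times F(R'')$.

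2) The group $F(R)$ contains the groups $x_\beta(R)$. Hence it contains $G(k)$ by (G3). It contains $T(R)$ by (G1), because a diagonal matrix in $\SL_2(R)$ is a product of elementary matrices.

\begin{Lemma}\label{close}
For every $\Phi\in G(k[\xi_1,\dots,\xi_N])$ there is a number $M$ with the following property. If $R$ is a domain, $0\neq f\in R$, $c\in f^{-1}R^N$ and $c'\in c+f^MR^N$, then $\Phi(c')\Phi(c)^{-1}\in F(R)$.
\end{Lemma}
\Proof Apply Lemma \ref{dil} to the ring $k[\xi,y]$, its element $y$, and
\[\Psi(\eta):=\Phi(\xi/y+\eta)\,\Phi(\xi/y)^{-1}.\]
We get $M$ and $\Theta\in G(k[\xi,y,\eta])$ with $\Theta=\Psi(y^M\eta)$ and $\Theta(\xi,y,0)=1$. Now substitute $\xi=fc$, $y=f$, and $\eta=f^{-M}(c'-c)$. \End

\begin{Prop}\label{locglob}
Let $R$ be a domain and $g\in G(R[t])$. If $g\in F(R_{\mathfrak m}[t])$ for every maximal ideal $\mathfrak m$, then $g(1)g(0)^{-1}\in F(R)$.
\end{Prop}
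\Proof There are nonzero elements $f_1,\dots,f_r$ generating the unit ideal, and expressions $g=\Phi_j(c_j(t))$ in which $c_j$ has entries in $f_j^{-1}R[t]$. Choose $M$ such that Lemma \ref{close} holds for all $\Phi_j$.

Write $1=a_1+\dots+a_r$ with $a_j\in f_j^{M+1}R$. Put $b_0:=0$ and $b_j:=a_1+\dots+a_j$. The entries of $c_j(b_j)-c_j(b_{j-1})$ lie in $f_j^MR$. Therefore $g(b_j)g(b_{j-1})^{-1}\in F(R)$. The product of these elements for $j=r,\dots,1$ is $g(1)g(0)^{-1}$. \End

\subsection{The reduction to the function field}

We begin with the local rings of an affine space.

\begin{Lemma}\label{aff}
If $R_0$ is the localization of $k[\xi]$ at a prime ideal $\mathfrak p$, then $G(R_0[t])=F(R_0[t])$.
\end{Lemma}
\Proof First let $g\in G(R_0[t])$ with $g(0)=1$. It is defined over $k[\xi]_f[t]$ for some $f\notin\mathfrak p$. By Lemma \ref{dil} we have $g(f^Mt)=\Theta(\xi,t)$ with $\Theta\in G(k[\xi,t])$ and $\Theta(\xi,0)=1$. Hence $g=\Theta(\xi,t/f^M)\in F(R_0[t])$.

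It remains to show $G(R_0)=F(R_0)$. For $u\in U^\pm(R_0)$ apply the first step to $t*u$, and put $t=1$. This gives $u\in F(R_0)$. Since $R_0$ is local, (G2) gives
\begin{equation}\label{cell}
G(R_0)=G(k)\,U^-(R_0)\,T(R_0)\,U^+(R_0),
\end{equation}
and all four factors lie in $F(R_0)$. \End

\begin{Prop}\label{generic}
Let $R$ be the local ring of a smooth irreducible variety $X$ at a point $x$, and let $K$ be its field of fractions. Then
\[G(R[t])\cap F(K[t])=F(R[t]).\]
\end{Prop}
\Proof We may take $X$ affine. Let $g=\Phi(c)\in G(R[t])$ with $c\in K[t]^N$. Choose $0\neq f\in k[X]$ with $c\in f^{-1}R[t]^N$. If $f$ is a unit of $R$ we are done.

Otherwise apply Gabber's lemma to $x$ and the reduced zero set $Z$ of $f$. Let $R_0\subseteq R$ be the local ring of $\A^d$ at $\pi(x)$. It is factorial, so the hypersurface $Z'$ is defined in $R_0$ by a single element $h$. Because $\pi$ is \'etale and $\pi^{-1}(Z')=Z\cap X'$, the ideal of $Z$ in $R$ is $hR$. Hence $R_0/hR_0\cong R/hR$. As both rings are domains, it follows that
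\begin{equation}\label{analytic}
R=R_0+h^jR\quad(j\geq0),\qquad R\cap(R_0)_h=R_0 .
\end{equation}
Replace $h$ by a power which is divisible by $f$ in $R$. Then (\ref{analytic}) still holds, and $c\in h^{-1}R[t]^N$.

Take $M$ from Lemma \ref{close}. By (\ref{analytic}) there is $c_0\in h^{-1}R_0[t]^N$ with $c-c_0\in h^MR[t]^N$. Lemma \ref{close} gives
\[e:=\Phi(c)\Phi(c_0)^{-1}\in F(R[t]).\]
The coordinates of $e^{-1}g=\Phi(c_0)$ lie both in $R[t]$ and in $(R_0)_h[t]$. By (\ref{analytic}) they lie in $R_0[t]$. Thus $e^{-1}g\in F(R_0[t])$ by Lemma \ref{aff}, and $g\in F(R[t])$. \End

Propositions \ref{locglob} and \ref{generic} together give:

\begin{Cor}\label{gen2}
Let $R$ be a localization of a smooth domain, and let $K$ be its field of fractions. If $g\in G(R[t])\cap F(K[t])$, then $g(1)g(0)^{-1}\in F(R)$.
\end{Cor}

\subsection{The factorization theorem}

\begin{Prop}\label{field}
If $L$ is a finitely generated field over $k$, then $G(L[t])=F(L[t])$.
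\end{Prop}
\Proof Put $R:=L[t]$ and $K:=L(t)$. The ring $R$ is a localization of a smooth domain.

$\bullet$ First we show $U^+(R)\subseteq F(R)$. Let $u\in U^+(R)$. By (G3) it is a finite product $\prod_j x_{\beta_j}(a_j)$ with $\beta_j>0$ and $a_j\in K$. By (G4),
\[y*u=\prod_j x_{\beta_j}(y^{\mathrm{ht}\,\beta_j}a_j)\;\in\;G(R[y])\cap F(K[y]).\]
Corollary \ref{gen2} gives $u\in F(R)$.

$\bullet$ Let $E$ be the group generated by the groups $\phi_i(\SL_2(R))$. Since $R$ is euclidean, $\SL_2(R)$ is generated by elementary matrices and acts transitively on $\mathbb P^1(K)$. Hence $E\subseteq F(R)$, and by (G3)
\[B(K)\,\phi_i(\SL_2(K))=\phi_i(\SL_2(K))\,B(K)=\phi_i(\SL_2(R))\,B(K).\]
So $EB(K)$ is stable under right multiplication by the generators of $G(K)$, and $G(K)=EB(K)$. As $B$ is closed, $B(K)\cap G(R)=B(R)$. We conclude
\[G(R)=E\,T(R)\,U^+(R)\subseteq F(R).\]
\End

\begin{Theorem}\label{fact}
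Let $R$ be a smooth algebra. An element $h\in G(R)$ belongs to $F(R)$ if and only if there is $g\in G(R[t])$ with $g(0)=1$ and $g(1)=h$.
\end{Theorem}
\Proof If $h=\Phi(c)$, take $g:=\Phi(tc)$. For the converse we may assume that $R$ is a domain. Let $K$ be its field of fractions. Then $g\in F(K[t])$ by Proposition \ref{field}, and $h\in F(R)$ by Corollary \ref{gen2}. \End

\section{The proof of $H^1_{\rm Nis}(R[t],G)=H^1_{\rm Nis}(R,G)$}

We first prove excision for the sections of a torsor. From it we deduce that a torsor over $R[t]$ is trivial as soon as it is trivial at $t=0$. The general case is then reduced to this one.

\subsection{Excision}

Put $C[\Delta^n]:=C[t_0,\dots,t_n]/(t_0+\dots+t_n-1)$. If $P$ is a $G$-torsor over $R$ and $C$ is an $R$-algebra, let $\Sing P(C)$ be the simplicial set with $n$-simplices $P(C[\Delta^n])$. Its vertices are the sections of $P$ over $C$. For the trivial torsor we get the simplicial group $\cG(C):=\Sing G(C)$.

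\begin{Lemma}\label{approx}
Let $(R\to S,f)$ be a patching square. Let $\gamma\in G(S_f)$ and $h\in F(S_f)$. Then $h\gamma\in G(R_f)\,\gamma\,G(S)$.
\end{Lemma}
\Proof Write $h=\Phi(c)$ with $c\in S_f^N$, and put
\[\Psi(\eta):=\gamma^{-1}\,\Phi(c+\eta)^{-1}\,\Phi(c)\,\gamma\;\in\;G(S_f[\eta]).\]
By Lemma \ref{dil}, some $\Psi(f^M\eta)$ is the image of an element $\Theta\in G(S[\eta])$. The ring $S_f$ is the sum of the images of $R_f$ and $f^MS$. So there is $b\in S^N$ such that $c+f^Mb$ is the image of some $c'\in R_f^N$. Then $h\gamma=\Phi(c')\,\gamma\,\Theta(b)$. \End

\begin{Theorem}\label{exc}
Let $(R\to S,f)$ be a patching square of smooth algebras, and let $P$ be a $G$-torsor over $R$. Then the square
\[\begin{array}{ccc}
\Sing P(R)&\to&\Sing P(S)\\
\downarrow&&\downarrow\\
\Sing P(R_f)&\to&\Sing P(S_f)
\end{array}\]
is homotopy cartesian.
\end{Theorem}
\Proof The square is cartesian, because $P$ is a Nisnevich sheaf. If $P(R_f)$ or $P(S)$ is empty, then the fibre product and the homotopy fibre product are both empty.

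Otherwise choose $p\in P(R_f)$ and $q\in P(S)$, and write $q=p\gamma$ with $\gamma\in G(S_f)$. Consider
\[\mu:\cG(R_f)\times\cG(S)\to\cG(S_f),\qquad(a,b)\mapsto a^{-1}\gamma\,b.\]
By means of $p$ and $q$, the fibre product becomes $\mu^{-1}(1)$. The homotopy fibre product consists of the pairs $(a,b)$ together with a path from $a$ to $\gamma b$. Multiplying the path by $a^{-1}$ identifies it with the homotopy fibre of $\mu$ over $1$. So it is enough to show that $\mu$ is a Kan fibration.

The map $\mu$ is the orbit map of the vertex $\gamma$ for a right action of the simplicial group $\cG(R_f)\times\cG(S)$. The projection of a simplicial group onto its quotient by a simplicial subgroup is a Kan fibration. Hence $\mu$ is a Kan fibration onto the orbit $O$. It remains to show that $O$ is a union of connected components.

Let $z\in G(S_f[\Delta^n])$ be a simplex which has a vertex $z_0$ in $O$. Regard $z_0$ also as a constant simplex. The element $h:=zz_0^{-1}$ takes the value $1$ at this vertex. The linear contraction of $\Delta^n$ onto the vertex joins $h$ to $1$ by a polynomial path. Since $S_f[\Delta^n]$ is smooth, Theorem \ref{fact} gives $h\in F(S_f[\Delta^n])$. Lemma \ref{approx}, applied to the square $(R[\Delta^n]\to S[\Delta^n],f)$, now gives
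\[z=hz_0\;\in\;G(R_f[\Delta^n])\,z_0\,G(S[\Delta^n]).\]
Thus $z$ is a simplex of $O$. \End

\subsection{Torsors which are trivial along a section}

\begin{Theorem}\label{section}
Let $R$ be a smooth algebra, and let $P$ be a $G$-torsor over $R[t]$ whose restriction to $t=0$ is trivial. Then $P$ is trivial.
\end{Theorem}
\Proof $\bullet$ First we check the hypotheses of Morel's theorem for $\cG$. By Theorem \ref{exc} it satisfies Nisnevich descent on smooth affine schemes. We use the same letter for its extension to all smooth schemes.

Like every singular construction, $\cG$ is $\A^1$-invariant on affine schemes. By descent it is then $\A^1$-invariant on all smooth schemes.

Formula (\ref{cell}) holds for every local algebra $C$. Each element of one of its factors is joined to $1$ by a path in $G(C[t])$. This follows from (G4) for $U^\pm(C)$, and from the inclusion in $F(C)$ for $G(k)$ and $T(C)$. So the sheaf $\pi_0\cG$ is trivial. We conclude that $\mathrm B\cG$ is $\A^1$-invariant.

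$\bullet$ Put $X:=\Spec R[t]$. Regard $\Sing P$ as a simplicial presheaf on the smooth affine $k$-schemes equipped with a morphism to $X$. Theorem \ref{exc} applies to the pullback of $P$ to each such scheme. Hence $\Sing P$ satisfies Nisnevich descent. In particular its derived space of global sections is $\Sing P(R[t])$ itself.

The group $\cG$ acts on $\Sing P$, and each local section of $P$ identifies $\Sing P$ with $\cG$. Thus $\Sing P$ is a principal $\cG$-bundle over $X$ in the homotopy theory of Nisnevich sheaves. Such a bundle is the homotopy fibre of a classifying map $X\to\mathrm B\cG$, see \cite{NSS}.

The restriction of this map to $t=0$ is null-homotopic, because $P$ has a section there. Since $\mathrm B\cG$ is $\A^1$-invariant, the map itself is null-homotopic. So the bundle has a section, that is, $\Sing P(R[t])$ is nonempty. A nonempty simplicial set has a vertex, and a vertex is a section of $P$ over $R[t]$. \End

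\begin{Cor}\label{zar}
Every $G$-torsor $P$ over a smooth algebra is Zariski locally trivial.
\end{Cor}
\Proof We may assume that the base $X$ is irreducible. A Nisnevich covering splits at the generic point, so $P$ is trivial outside a closed subset $Z\subsetneq X$. Let $x\in Z$ and apply Gabber's lemma. Glue $P|_{X'}$ with the trivial torsor on $(Y\times\A^1)\setminus Z'$ along $X'\setminus Z$. We get a torsor $P'$ on $Y\times\A^1$ with $\pi^*P'\cong P|_{X'}$.

Let $\bar x\in Y$ be the image of $x$. The fibre of $Z'$ over $\bar x$ is finite, so $(\bar x,a)\notin Z'$ for some $a\in k$. Shrink $Y$ to an affine neighbourhood of $\bar x$ such that $Y\times\{a\}$ misses $Z'$. By Theorem \ref{section} the torsor $P'$ is now trivial. Hence $P$ is trivial near $x$. \End

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $R$ be a regular algebra.

1) Every $G$-torsor over $R$ is Zariski locally trivial.

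2) Every $G$-torsor over $R[t_1,\dots,t_n]$ is isomorphic to the pullback of its restriction to $t_1=\dots=t_n=0$.

3) Every $G$-torsor on $\A^n_k$ is trivial.
\end{Theorem}
\Proof A torsor is given by a cocycle on a finite affine Nisnevich covering. Such a covering and cocycle over a filtered colimit are defined at a finite stage. By Popescu's theorem we may therefore assume that $R$ is smooth. Then 1) is Corollary \ref{zar}.

{\bf To 2):} By induction it suffices to treat one variable. Let $P$ be a torsor over $R[t]$, and let $P_0$ be its restriction to $t=0$. For an $R$-algebra $C$, let $H(C)$ be the group of automorphisms of $P_0$ over $C[t]$ which are the identity at $t=0$. Let $Q(C)$ be the set of isomorphisms $P_0\to P$ over $C[t]$ which are the identity at $t=0$.

By 1) there are $f_1,\dots,f_r$ generating the unit ideal such that $P_0$ is trivial over each $R_{f_j}$. By Theorem \ref{section}, $P$ is trivial over $R_{f_j}[t]$. So there is an isomorphism $P_0\to P$ over $R_{f_j}[t]$. Correcting it by a constant automorphism gives an element of $Q(R_{f_j})$. Thus $Q$ is a Zariski locally trivial $H$-torsor.

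The automorphisms of $P_0$ over $C[t]$ form the equalizer of two maps
\[\prod_jG(C_{f_j}[t])\;\rightrightarrows\;\prod_{i,j}G(C_{f_if_j}[t]).\]
The functors $C\mapsto C_f[t]$ commute with finite limits and filtered colimits. Hence $H$ is finitary. The substitution $t\mapsto yt$ shows that $H$ is contractible. By Proposition \ref{contr}, $Q(R)$ is nonempty.

{\bf To 3):} Every Nisnevich covering of $\Spec k$ splits. So 3) is the case $R=k$ of 2). \End

\section{Beauville-Laszlo gluing}

In this section $R$ is an excellent algebra and $f\in R$ is a nonzerodivisor. As before, $R^h$ and $\hat R$ are the henselization and the completion along $f$. We pass from $\hat R$ to $R^h$ by approximation, as is done for algebraic groups in \cite{BC}.

\subsection{Gluing over excellent rings}

\begin{Lemma}\label{hens}
We have $G(\hat R_f)=G(R^h_f)\,G(\hat R)$.
\end{Lemma}
\Proof Let $g\in G_m(\hat R_f)$. The morphism $(a,b)\mapsto a^{-1}b$ on $G_m\times G_m$ is given by finitely many polynomials in the coordinates, and it is constant on the diagonal. Hence there is a number $M$ with the following property. If the coordinates of $g'\in G_m(\hat R_f)$ are congruent to those of $g$ modulo $f^M\hat R$, then $g'^{-1}g$ has coordinates in $\hat R$. Since $\hat R\subseteq\hat R_f$, this means $g'^{-1}g\in G(\hat R)$.

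Write the coordinates of $g$ as $f^{-e}c$, where $c$ has entries in $\hat R$. After clearing denominators, the equations of $G_m$ become polynomial equations over $R$ for $c$. By Popescu's theorem they have a solution $c'$ in $R^h$ with $c'\equiv c$ modulo $f^{M+e}$. Take $g':=f^{-e}c'$. \End

Consider the pairs $(P,p)$, where $P$ is a $G$-torsor over $R$ which is trivial over $\hat R$, and $p\in P(R_f)$. Choose $q\in P(\hat R)$ and write $q=pg$ with $g\in G(\hat R_f)$. The coset $gG(\hat R)$ does not depend on $q$.

\begin{Theorem}\label{glue}
This assignment is a bijection from the isomorphism classes of pairs $(P,p)$ onto $G(\hat R_f)/G(\hat R)$.
\end{Theorem}
\Proof The ring $R^h$ is the filtered colimit of the rings $S$ of the patching squares $(R\to S,f)$. By Lemma \ref{hens}, every coset therefore has a representative which comes from some $G(S_f)$. Gluing the trivial torsors over $R_f$ and $S$ by this element gives a pair with the prescribed coset.

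Now let $(P,p)$ and $(P',p')$ give the same coset. Then there are isomorphisms $P\to P'$ over $R_f$ and over $\hat R$ which agree over $\hat R_f$, the first sending $p$ to $p'$. Let $C$ be an \'etale $R$-algebra over which both torsors are trivial. We have $R=R_f\times_{\hat R_f}\hat R$, and by flatness
\[C=C_f\times_{C\otimes_R\hat R_f}(C\otimes_R\hat R).\]
Since $G$ is finitary, the two isomorphisms come from a unique isomorphism over $C$. By uniqueness these local isomorphisms glue over $R$. \End

\subsection{Laurent polynomials and Laurent series}

\begin{Theorem}
Let $A$ be an excellent regular algebra. Then the map
\[G(A[s,s^{-1}])/G(A[s])\;\to\;G(A(\!(s)\!))/G(A[[s]])\]
is bijective.
\end{Theorem}
\Proof It is injective because $A[s,s^{-1}]\cap A[[s]]=A[s]$.

Let $g\in G(A(\!(s)\!))$. Apply Theorem \ref{glue} to $R=A[s]$ and $f=s$. We get a torsor $P$ over $A[s]$, with sections $p$ over $A[s,s^{-1}]$ and $q$ over $A[[s]]$, such that $q=pg$. The section $q$ trivializes $P$ at $s=0$. By Theorem \ref{main}, $P$ has a section $\sigma$ over $A[s]$.

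Write $\sigma=pa$ and $q=\sigma b$, with $a\in G(A[s,s^{-1}])$ and $b\in G(A[[s]])$. Then $g=ab$. \End

\end{document}
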